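\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof.\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{Bounded geometry, volumes of balls and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every open manifold, we determine exactly which sequences are the volumes of the balls of integer radius in some metric of bounded geometry. For real radii, we solve the same problem up to a bounded additive error. The answer involves an inequality which does not follow from Bishop-Gromov's.

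\vspace{0.1cm} \noindent {\bf Keywords:} Bounded geometry, volume growth, cut locus, finite topological type.

\vspace{0.1cm} \noindent {\bf MSC Subject:} 53C20.
\end{abstract}

\maketitle

\section{Introduction and results}

Throughout this paper, $M$ is a smooth, connected, non-compact manifold without boundary, of dimension $m\geq 2$. A complete metric $g$ and an origin $o$ define a {\em growth function} $V_g(r)=\vol B(o,r)$. We ask which functions arise when $g$ has bounded geometry.

Earlier work deals with growth types. Two nondecreasing functions $v$, $w$ have the same {\em growth type} if $w(n)\leq Cv(Cn+C)+C$ for some integer $C$, and vice versa. After Badura \cite{Ba} and Funar and Grimaldi \cite{FG}, Grimaldi and Pansu \cite{GP} described the growth types which occur on a given manifold. Das and Maity completed the proof for manifolds with several ends \cite{DM1}, and obtained versions with positive scalar curvature \cite{DM2}. Growth types do not distinguish $2^n$ from $3^n$. Here we prescribe the volumes themselves.

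\begin{defi}
A complete metric has {\em bounded geometry} if its sectional curvature $K$ is bounded and its injectivity radius has a positive lower bound.
\end{defi}

In \cite{GP} both bounds are normalized to $1$, which a homothety achieves without changing the growth type. We must leave them free, since $|K|\leq 1$ already bounds $V_g(1)$.

\begin{defi}
$M$ has {\em finite topological type} if it is exhausted by compact submanifolds with pairwise diffeomorphic boundaries.

$M$ has {\em bounded topological type} if it is a stack of cobordisms taken from a finite list. Precisely, there are an exhaustion by compact connected submanifolds $M_j\subset \mathrm{int}\,M_{j+1}$, and diffeomorphisms $\phi_j$ from closed manifolds in a finite list onto $\partial M_j$, such that the triples $(M_{j+1}\setminus \mathrm{int}\,M_j,\phi_j,\phi_{j+1})$ fall into finitely many isomorphism classes.
\end{defi}

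Bounded type implies finite type, but not conversely (subsection \ref{examples}).

\begin{defi}[\cite{GP}]
A function $v:\N\to\R_+$ is a {\em bgd-function} if, for some $L>0$ and all $n$, $\ 1/L\leq v(n+2)-v(n+1)\leq L(v(n+1)-v(n))$.
\end{defi}

The theorem of Grimaldi and Pansu says that the growth type of a bgd-function $v$ occurs on $M$ if and only if $M$ has finite topological type or $v(n)/n\to\infty$. For exact volumes, there are three cases.

\begin{defi}
\label{compatible}
A function $v$ is {\em compatible} with $M$ if one of the following holds.
\begin{enumerate}
\item[(i)] $v(n+1)-v(n)$ tends to $+\infty$.
\item[(ii)] $v(n+1)-v(n)$ is unbounded, and $M$ has finite topological type.
\item[(iii)] $M$ has bounded topological type.
\end{enumerate}
\end{defi}

\begin{thm}
\label{integer}
Let $v:\N\to\R_+$ satisfy $v(0)=0$. There are a metric of bounded geometry on $M$ and an origin $o$ such that
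$$\vol B(o,n)=v(n)\quad\text{for all }n\in\N$$
if and only if $v$ is a bgd-function compatible with $M$.
\end{thm}

For real radii, one might expect Bishop-Gromov's inequality to remain the only analytic constraint. This is false. In what follows, derivatives are taken in the sense of distributions.

\begin{defi}
A locally Lipschitz function $V:[1,\infty)\to(0,\infty)$ is {\em admissible} if there is a constant $L>0$ such that
\begin{gather}
V(r+1)-V(r)\geq 1/L,\label{a1}\\
V''(r)\leq L\,V'(r),\label{a2}\\
V''(r)\leq L\,(V(r+1)-V(r)).\label{a3}
\end{gather}
\end{defi}

\begin{prop}
\label{necessary}
The growth function of a metric of bounded geometry on $M$ is admissible and compatible with $M$.
\end{prop}

Inequality (\ref{a3}) appears to be new. It says that the area of spheres cannot increase at a definite relative rate just before collapsing. For surfaces, it is related to the Fiala-Hartman formula for the length of parallel curves \cite{Har}. Our main result shows that there is no further constraint.

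\begin{thm}
\label{real}
Let $V$ be admissible and compatible with $M$. For every $\epsilon>0$, there are a metric $g$ of bounded geometry on $M$ and an origin such that
$$|V_g(r)-V(r)|\leq\epsilon\ \text{ for all real }r\geq 1,\qquad V_g(n)=V(n)\ \text{ for all integers }n\geq 1.$$
Consequently, modulo bounded functions, the growth functions of metrics of bounded geometry on $M$ are exactly the admissible functions compatible with $M$.
\end{thm}

For instance, every $M$ carries a metric of bounded geometry in which the balls of radius $r\geq1$ about $o$ have Euclidean volume up to $\epsilon$. One cannot take $\epsilon=0$ in general (subsection \ref{examples}). We do not decide whether the error can be made to tend to $0$ at infinity.

The theorem of \cite{GP} follows, together with an answer to the question left open there. The criterion is elementary, and it is anticipated by a realization statement of Schweitzer \cite[Proposition 2.7]{Sc} for growth which is more than linear and at most exponential.

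\begin{cor}
\label{types}
The growth type of a nondecreasing function $v:\N\to\R_+$ contains a bgd-function if and only if $\liminf v(n)/n>0$ and $v$ grows at most exponentially. Such a growth type occurs on $M$, in bounded geometry, if and only if $M$ has finite topological type or $v(n)/n\to\infty$.
\end{cor}

To prove Theorem \ref{real}, we put all the topology of $M$ into a metric of slow growth, and supply the missing volume by a folded hyperbolic surface, in place of the trees used in \cite{GP}. The construction is outlined in subsection \ref{sketch}.

\section{Necessary conditions}

In this section we prove Proposition \ref{necessary}. We write $d=d(o,\cdot)$.

\subsection{Bounded growth of derivative}

The shell $\{r\leq d\leq r+1\}$ contains a ball of radius $1/2$, whose volume is bounded below. This gives (\ref{a1}). If $K\geq-\kappa^2$, Bishop-Gromov's inequality states that $V_g'(r)/\sinh(\kappa r)^{m-1}$ is nonincreasing. This gives (\ref{a2}).

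For any $V$ satisfying (\ref{a1}) and (\ref{a2}), we use the right continuous representative of $V'$. It is bounded below by a positive constant, and
\begin{equation}
\label{BG}
V'(s)\leq e^{L(s-r)}V'(r)\quad\text{for }r\leq s.
\end{equation}
In particular, $n\mapsto V_g(n)$ is a bgd-function, as in \cite{GP}.

\subsection{A second inequality}

After a homothety, (\ref{a3}) follows from the next statement.

\begin{prop}
\label{second}
If $g$ is complete, $|K|\leq1$ and the injectivity radius is at least $1$, then $V_g''(r)\leq C(m)(V_g(r+1)-V_g(r))$ on $(\frac14,\infty)$.
\end{prop}

Two wave fronts which collide head-on have nearly opposite mean curvatures. We detect this cancellation by integrating by parts on the cut locus. Triple points produce boundary terms, and the following weight is designed to give them a sign. For $q,t\in[0,1]$, put
$$P_0(q)=-2-\tfrac43(1-q),\qquad P(q,t)=\max\{P_0(q),\ 2-6(100q-t)_+\}.$$
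The function $P$ is Lipschitz, and one checks directly that
\begin{gather}
0\leq 2-P\leq 600q,\qquad 2+qP\geq0,\qquad P=P_0\ \text{ if }q\geq\tfrac1{50},\label{P1}\\
\partial_t\big((1-t)P\big)\geq1\quad\text{if }t\leq\tfrac12\text{ and }q>\tfrac{t}{100}.\label{P2}
\end{gather}

\begin{lem}
\label{triangle}
Consider a Euclidean triangle with sides $2\beta_1,2\beta_2,2\beta_3$ and circumradius $\sigma\leq1$. Let $b_i$ be the barycentric coordinate of the circumcenter at the vertex opposite to the $i$-th side. Then $\sum_i b_iP(1-\beta_i^2,t)\leq0$ for all $t\in[0,1]$.
\end{lem}

\begin{pf}
Let $\alpha_1\leq\alpha_2\leq\alpha_3$ be the angles, so that $\beta_i=\sigma\sin\alpha_i$. Write $q_i=1-\beta_i^2$ and $P_i=P(q_i,t)$. We have
$$b_i=\frac{\sin2\alpha_i}{4\prod\sin\alpha_l}=\frac{1-\cot\alpha_j\cot\alpha_k}{2},\qquad \sum b_i\sin^2\alpha_i=\frac12+2\prod\cos\alpha_l,$$
where $\{i,j,k\}=\{1,2,3\}$. In particular $b_1,b_2>0$. Since $q_1\geq1/4$, we have $P_1=P_0(q_1)$.

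Assume first that $P_2=P_0(q_2)$. Then
$$\sum b_iP_i=-2-\tfrac23\sigma^2\Big(1+4\prod\cos\alpha_l\Big)+b_3(P_3-P_0(q_3)).$$
If $b_3\leq0$, this is at most $-2+2\sigma^2\leq0$. If $b_3>0$, the triangle is acute and $b_3\leq1/3$, so the sum is at most $-2+\frac13\cdot\frac{16}3<0$.

Assume now that $P_2>P_0(q_2)$. Then $q_3\leq q_2<1/50$ and $P_2\leq P_3\leq2$. As $\cos^2\alpha_i\leq q_i$, the number $\kappa=\cot\alpha_2\cot\alpha_3$ satisfies $|\kappa|<1/49$. Whatever the sign of $b_3$, we have $b_2P_2+b_3P_3\leq2(b_2+b_3)=1+\kappa$. Hence
$$\sum b_iP_i\leq2\kappa-\tfrac23(1-\kappa)\beta_1^2.$$
This is negative if $\kappa\leq0$. It is also negative if $\kappa>0$, because then
$$\beta_1^2=\sigma^2\sin^2\alpha_2\sin^2\alpha_3(\cot\alpha_2+\cot\alpha_3)^2\geq4\kappa\beta_2^2\beta_3^2\geq4\kappa(49/50)^2.$$
\end{pf}

We now prove Proposition \ref{second}. Constants depend on $m$ only.

\subsubsection{Reduction to a finite union of balls}

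Let $k\geq16$ be a constant to be chosen, and $\delta=1/k$. Let $\phi\geq0$ be smooth, with compact support in $(\frac14,\frac12)$. Let $u$ be the minimum of finitely many functions $u_i=d(x_i,\cdot)+c_i$, with $|c_i|<1/8$. We shall show, for almost every $(c_i)$, that
\begin{equation}
\label{goal}
-\int_M\phi'(u)\leq C\,I,\qquad\text{where }I=\int_M\int_0^{2\delta}\phi(u-w)\,dw.
\end{equation}
This is enough. Indeed, given $r_0\geq0$, let the $x_i$ become dense in $\bar B(o,r_0)$ and let the $c_i$ tend to $0$. Then $u$ converges uniformly to $(d-r_0)_+$, and (\ref{goal}) becomes the inequality $V_g''\leq C(V_g(r+2\delta)-V_g(r))$, tested against $\phi(r-r_0)$.

We work in the region $\frac14<u<\frac34$. There, each $u_i$ which achieves the minimum is smooth, with $|\nabla u_i|=1$ and $|\nabla^2u_i|\leq C$. By Sard's theorem, for almost every $(c_i)$, all systems of equations $u_{i_1}=\dots=u_{i_l}$ are transverse. Thus the cells $\{u=u_i\}$ and the faces $\{u=u_i=u_j\}$ are manifolds with corners. Let $F$ be the disjoint union of the faces. On a face, write
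$$\nabla u_i=\xi+\beta N,\qquad\nabla u_j=\xi-\beta N,\qquad q=|\xi|^2=1-\beta^2,$$
where $N$ is the unit normal pointing out of the $i$-th cell, $\beta>0$, and $\xi$ is the gradient of $u|_F$. Put $\H=\frac12(\nabla^2u_i+\nabla^2u_j)$ and $a=\H(N,N)$.

Since the gradient of $u_i+u_j$ is tangent to $F$, the restriction of $\H$ to $F$ is the Hessian of $u|_F$. Moreover, $\nabla u_i$ lies in the kernel of $\nabla^2u_i$ and $|N-\beta\nabla u_i|^2=q$, and similarly for $u_j$ with $-N$. It follows that
\begin{equation}
\label{face}
\tr\H=\Delta_Fu+a,\qquad|a|\leq Cq,\qquad\xi\cdot\nabla q=2\beta^2a,\qquad\xi\cdot\nabla\beta=-\beta a.
\end{equation}

\subsubsection{Integration by parts in the cells}

In the $i$-th cell, put $H=\Delta u_i$ and
$$\Lambda=\dv(H\nabla u_i)=H^2-|\nabla^2u_i|^2-Ric(\nabla u_i,\nabla u_i).$$
Both are bounded. For smooth $\Phi$ with compact support in $(\frac14,\frac34)$, the divergence theorem gives
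\begin{align}
\int_M\big(\Phi'(u)+H\Phi(u)\big)&=\int_F2\beta\,\Phi(u),\label{d1}\\
\int_M\big(H\Phi'(u)+\Lambda\Phi(u)\big)&=\int_F2\beta\,(\tr\H)\,\Phi(u).\label{d2}
\end{align}
For an expression $f$ depending on $w$, write $[f]=\int_0^\delta f\,\phi(u-w)\,dw$. Apply (\ref{d1}) to $\phi$, and (\ref{d2}) to $\Phi(s)=\int_0^\delta(1-kw)\phi(s-w)\,dw$, for which $\Phi'(u)=\phi(u)-k[1]$. We get
\begin{equation}
\label{d3}
-\int_M\phi'(u)\leq CkI+\int_F2\beta\,\big([1-kw]\tr\H-\phi(u)\big).
\end{equation}
Applying (\ref{d1}) to $\Phi(s)=\int_0^{2\delta}\min\{w,2\delta-w\}\phi(s-w)\,dw$ yields
\begin{equation}
\label{d4}
\int_F\beta\,[w]\leq CI.
\end{equation}

\subsubsection{Integration by parts in the faces}

Let $G(q,w)=(1-kw)P(q,kw)$, and consider the Lipschitz vector field $Z=\beta\,[G]\,\xi$ on $F$. We claim that $\int_F\dv Z\leq0$.

Up to a negligible set, the boundary of $F$ consists of points where exactly three functions, say $u_1,u_2,u_3$, achieve the minimum. Project their gradients to the plane normal to the triple locus. This gives a triangle $e_1e_2e_3$ with circumcenter $0$ and circumradius at most $1$. The side $e_1e_2$ has length $2\beta$, where $\beta$ is that of the face $\{u=u_1=u_2\}$. This face extends in the direction $y$ such that $y\cdot e_1=y\cdot e_2<y\cdot e_3$, so its outward conormal $\mathbf{n}$ is the outward normal of that side. Therefore $\beta\,\xi\cdot\mathbf{n}$ is the signed area of the triangle $0e_1e_2$, which equals $b_3\area(e_1e_2e_3)$. By Lemma \ref{triangle}, the sum of the outward fluxes of $Z$ over the three faces is nonpositive. This proves the claim.

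By (\ref{face}) and an integration by parts in $w$,
$$\dv Z=\beta\,\big([G]\Delta_Fu+[2\beta^2G_q-G]\,a+q[G_w]+qP(q,0)\phi(u)\big).$$
Subtract this from the integrand in (\ref{d3}). The coefficient of $\beta\phi(u)$ becomes $-2-qP(q,0)\leq0$. The coefficient of $\beta\Delta_Fu$ becomes $[(1-kw)(2-P)]$, which is at most $600q[1]$ in absolute value. Also $|a|\leq Cq$. Hence
$$-\int_M\phi'(u)\leq CkI+\int_F\beta\,[\,q(C'-G_w)\,],$$
with $C'$ independent of $k$. Take $k=\max\{16,C'\}$. If $kw\leq1/2$ and $q>kw/100$, then $G_w\geq k\geq C'$ by (\ref{P2}). Otherwise $q\leq2kw$. In both cases $q(C'-G_w)\leq Cw$. Now (\ref{d4}) gives (\ref{goal}), and Proposition \ref{second} is proved.

\subsection{Finite and bounded topological type}

The next proposition shows that $V_g$ is compatible with $M$. Its first part is due to Funar and Grimaldi, see \cite{FG} and \cite[subsection 2.3]{GP}. We include a proof, since the second part builds on it.

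\begin{prop}
\label{topology}
Let $g$ have bounded geometry. If $V_g(n+1)-V_g(n)$ does not tend to $+\infty$, then $M$ has finite topological type. If it is bounded, then $M$ has bounded topological type.
\end{prop}

We use three standard results, the first of which will also serve in Section \ref{sufficient}.
\begin{itemize}
\item A complete metric with bounded curvature, whose unit balls have volume bounded below, has bounded geometry \cite[Theorem 4.7]{CGT}.
\item If $g$ is complete with bounded curvature, there is a metric $g'$ with $g/2\leq g'\leq2g$ whose curvature has bounded covariant derivatives of every order \cite{Sh}.
\item A sequence of complete pointed $m$-manifolds, with uniform bounds on these derivatives and on the injectivity radius, has a smoothly convergent subsequence (Cheeger-Gromov compactness, see \cite{Ham}).
\end{itemize}

\begin{pf}
We use $g'$ for metric notions, but keep $d=d_g(o,\cdot)$. Consider a sequence of integers $n\to\infty$ along which $V_g(n+1)-V_g(n)$ is bounded. By (\ref{BG}), the shell $\mathcal S_n=\{n+2\leq d\leq n+20\}$ is covered by a bounded number of unit balls. Apply the compactness theorem at their centers, grouping those which stay at bounded distance from each other. Along a subsequence, we obtain a complete manifold $X$ with finitely many components, and embeddings $\Phi_n$ into $M$ of open sets exhausting $X$, such that
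\begin{itemize}
\item $\Phi_n^*g'$ converges smoothly, and $d\circ\Phi_n-n$ converges locally uniformly to a function $d_\infty$;
\item $\mathcal S_n\subset\Phi_n(X_0)$ for a fixed compact set $X_0$.
\end{itemize}
In particular $\{3\leq d_\infty\leq19\}$ is compact. Choose a smooth function within $1/4$ of $d_\infty$, and a regular level $\Sigma$ of it, at a value close to $6$. For large $n$, $\Phi_n(\Sigma)$ bounds a compact domain. Its component $M_n$ containing $o$ satisfies
\begin{equation}
\label{sandwich}
\{d<n+4\}\subset M_n\subset\{d\leq n+8\}.
\end{equation}
After a further extraction, $\partial M_n$ is the image of a fixed union of components of $\Sigma$. This proves the first statement.

Assume now that the increments are bounded. List the diffeomorphism types $\Sigma^1,\Sigma^2,\dots$ of closed $(m-1)$-manifolds, and give each a metric. Say that $n$ has complexity at most $k$ if there are a compact connected domain $M_n$ satisfying (\ref{sandwich}) and a diffeomorphism $\phi_n:\Sigma^i\to\partial M_n$, with $i\leq k$, such that the first three covariant derivatives of $\phi_n$ are bounded by $k$ and $d(\phi_nx,\phi_ny)\geq\min\{1,d(x,y)\}/k$. We have just seen that every sequence has a subsequence of bounded complexity. So the complexity is bounded. Fix corresponding $M_n$, $\phi_n$ for $n\in10\N$, and put $Q_n=M_{n+10}\setminus\mathrm{int}\,M_n\subset\mathcal S_n$.

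From any infinite set of such $n$, extract a subsequence along which the $\Phi_n$ exist, the sources of $\phi_n$ and $\phi_{n+10}$ are constant, and $\Phi_n^{-1}\phi_n$, $\Phi_n^{-1}\phi_{n+10}$ converge in $C^2$. The limits are disjoint embeddings. Smooth embeddings of a closed manifold which are $C^1$-close to a given embedding differ by small ambient isotopies. The complement of the limit hypersurfaces has finitely many components, so we may assume that these isotopies match the domains $\Phi_n^{-1}(Q_n)$. Then the triples $(Q_n,\phi_n,\phi_{n+10})$ are isomorphic for large $n$ in the subsequence. Hence there are only finitely many isomorphism classes.
\end{pf}

\subsection{Three examples}
\label{examples}

These show that the statements of the theorems cannot be simplified.

\subsubsection{Inequality (\ref{a3}) cannot be omitted}

Let $V'(r)=e^{r-s_k}$ on $[s_k,s_{k+1})$, where $s_{k+1}-s_k\to\infty$. Then (\ref{a1}) and (\ref{a2}) hold. Suppose that $V_g-V$ is bounded, for some $g$ of bounded geometry. Put $s=s_{k+1}$ and $E=e^{s_{k+1}-s_k}$, and fix a small $h>0$. We have
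$$V(s)-2V(s-h)+V(s-2h)=E(1-e^{-h})^2.$$
By (\ref{a3}), the same expression for $V_g$ is at most $Lh^2(2hE+C)$. Letting $k\to\infty$ gives $(1-e^{-h})^2\leq2Lh^3$, which fails for small $h$.

\subsubsection{The error cannot be removed}

Let $V'(r)=1+\sum_{r_i>r}2^{-i}$, where $(r_i)$ is dense in $[1,\infty)$. This $V$ is admissible and compatible with $\R^m$. However, for any complete metric, the jumps of $V_g'$ form a nowhere dense set. (The regularity of growth functions is studied in \cite{GP0}.)

Indeed, if $V_g'$ jumps at $r$, the unit vectors at $o$ whose cut point occurs at time $r$ and is not conjugate form a set $E$ of positive measure. Let $\gamma_1$ be the geodesic tangent to a density point of $E$, and $\gamma_2$ a second minimizing geodesic to $x=\gamma_1(r)$. The set $\exp(rE)$ has density $1$ at $x$ in a smooth hypersurface orthogonal to $\gamma_1$, and it avoids the open ball $B(\gamma_2(r-h),h)$ for small $h$. This forces $\dot\gamma_2(r)=-\dot\gamma_1(r)$, so $2r$ is the length of a geodesic loop at $o$. These lengths form a closed set, which has measure zero by Sard's theorem applied to the finite dimensional models of the loop space \cite[\S16]{Mi}.

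\subsubsection{Finite type does not imply bounded type}

Let $m\geq4$, and let $M$ be the connected sum, along a ray, of closed manifolds with fundamental groups $(\Z/2)^k$, $k=1,2,\dots$ It has finite topological type. If it had bounded type, $\pi_1(M)$ would act without inversion on the tree dual to the lifts of the $\partial M_j$, and for some $k$ all vertex stabilizers would be generated by fewer than $k$ elements. The finite subgroup $(\Z/2)^k$ fixes a vertex. Being a retract of $\pi_1(M)$, it is a quotient of the stabilizer of that vertex, a contradiction. So this $M$ admits linear growth in bounded geometry, but not $V_g(r)=r+O(1)$.

\section{Sufficient conditions}
\label{sufficient}

\subsection{Scheme of the construction}
\label{sketch}

For a function $A$, put $\bar A(r)=\int_r^{r+1}A$. Say that a positive function $A$, locally of bounded variation, is {\em $\eta$-slow} if $A'\leq\eta A$ and $A'\leq\eta\bar A$. After a homothety of large ratio, the derivative of an admissible function becomes large and slow. The metric is then built in three steps.
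\begin{enumerate}
\item We give $M$ a metric of very small growth, which contains a product $S^{m-2}\times S$, where $S=[-5,5]\times[0,\infty)$ is a flat strip (Proposition \ref{thin}).
\item We change the metric inside $S$ so as to provide the missing volume, up to a bounded error in each shell of width $1$ (Proposition \ref{strip}). The new strip consists of two hyperbolic sheets joined along a fold. Geodesics from the base stop minimizing near the fold, whose position is found by solving a convolution equation (Lemma \ref{deconv}). This is where (\ref{a3}) is used.
\item We correct the errors by widening the flat margin of $S$, and scale back.
\end{enumerate}
The second step does not change distances to $o$ outside $S^{m-2}\times S$, and the third does not change them at all.

\subsection{Metrics of small growth}

The idea of rescaling the pieces of an exhaustion, fitting them with cusp-like collars and keeping them far apart is taken from \cite{GP}. We need in addition a region where the distance to $o$ is known exactly.

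\begin{prop}
\label{thin}
There is a constant $C_0=C_0(M)$ with the following property. Let $f:[1,\infty)\to[C_0,\infty)$, and assume one of the following.
\begin{enumerate}
\item[(i)] $f$ tends to $+\infty$.
\item[(ii)] $M$ has finite topological type and, for every $E$, there are intervals of length $E$, arbitrarily far out, on which $f\geq E$.
\item[(iii)] $M$ has bounded topological type.
\end{enumerate}
Then there are a metric $g_0$ of bounded geometry on $M$, with $|K|\leq C_0$, and an origin $o$, such that $V_{g_0}'\leq f$ on $[1,\infty)$. Moreover, $M$ contains a closed domain $T$, isometric to the product $S^{m-2}\times[-5,5]\times[1,\infty)$, on which $d(o,\cdot)$ is the last coordinate.
\end{prop}

\begin{pf}
Take an exhaustion by compact connected domains $M_j\subset\mathrm{int}\,M_{j+1}$, with $M_0$ a disk. Put $\Sigma_j=\partial M_j$ and $Q_j=M_{j+1}\setminus\mathrm{int}\,M_j$. In case (ii), passing to the components which contain a given point, we may assume that the $\Sigma_j$ have finitely many diffeomorphism types. In case (iii), we may assume that the parametrized cobordisms $Q_j$ have finitely many types.

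Every component of $Q_j$ meets $\Sigma_j$. By K\"onig's lemma, there are points $p_j\in\Sigma_j$ such that $p_j$ and $p_{j+1}$ lie in the same component of $Q_j$. In cases (ii) and (iii), we take the $p_j$ from fixed finite subsets of the model manifolds, and make identical choices below whenever the data are identical. Give $\Sigma_j$ a metric $h_j$ with $|K|\leq1$ and injectivity radius at least $1$, in which $B(p_j,10)$ is Euclidean.

{\em The pieces.} Choose collars in $Q_j$, and a thin tube $[0,1]\times B^{m-1}(\epsilon_j)$, vertical in the collars, whose ends are isometric parametrizations of the $\epsilon_j$-balls about $p_j$ and $p_{j+1}$. Choose a smooth function $\rho:Q_j\to[0,1]$ which is the collar coordinate near $\Sigma_j$ (where $\rho=0$) and near $\Sigma_{j+1}$ (where $\rho=1$), and the first coordinate on the tube. By a partition of unity, after shrinking the tube, there is a metric $\gamma\geq d\rho^2$ on $Q_j$, equal to $d\rho^2+h_j$ and $d\rho^2+h_{j+1}$ near the two ends, and to $d\rho^2+|dx|^2$ on the tube.

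Replace $\gamma$, $\rho$ by $\mu^2\gamma$, $\mu\rho$, where $\mu\geq10/\epsilon_j$ is so large that $|K|\leq1$ and the injectivity radius (of the extension by cylinders) is at least $1$. At each end, attach a warped cylinder $d\rho^2+\varphi(\rho)^2h$, with $h=h_j$ or $h_{j+1}$. Here $\varphi$ passes monotonically from $\mu$ to $1$, is constant near both ends, and the first three derivatives of $\log\varphi$ are bounded by $1$. Call the result $\hat Q_j$, and normalize $\rho$ to vanish on $\Sigma_j$.

Put $y=\varphi x$, with $\varphi=\mu$ on $Q_j$. For $|y|<10$ the metric reads
$$d\rho^2+|dy-(\varphi'/\varphi)\,y\,d\rho|^2.$$
Multiply the term containing $\varphi'$ by a fixed function of $|y|$, equal to $0$ for $|y|\leq5$ and to $1$ for $|y|\geq9$. On $|y|\leq4$, replace $|dy|^2$ by a fixed $O(m-1)$-invariant metric which is Euclidean near $|y|=4$ and contains a copy of $S^{m-2}\times[-5,5]$. Make the same change in $h_j$. The pieces $\hat Q_j$ now have uniformly bounded geometry and product collars. They satisfy $|d\rho|\leq1$, and contain a product of $S^{m-2}\times[-5,5]$ with the range of $\rho$.

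{\em The assembly.} Give $M_0$ a metric $dr^2+h(r)$, $0\leq r\leq1$, which is Euclidean near the center $o$ and equals $dr^2+h_0$ near $r=1$. Let $e_j$ be the largest diameter of a component of $\Sigma_j$, and let $D_j\geq e_j$ bound the diameters of the components of $\hat Q_j$. Consider radii $r_0\geq3$ and $r_{j+1}\geq r_j+D_j+2$, to be specified below.

Attach the product $\Sigma_0\times[1,r_0]$ to $M_0$. Assume that we have reached a copy of $\Sigma_j$ all of whose components are at distance exactly $r_j$ from $o$. Attach $\hat Q_j$. On it, $r_j+\rho\leq d\leq r_j+D_j$. To each component $\alpha$ of $\Sigma_{j+1}$, attach a product cylinder of length $r_{j+1}-d(o,\alpha)$. This completes the induction step. At height $s$ in this cylinder,
$$d(o,\alpha)+s\leq d\leq d(o,\alpha)+s+e_{j+1}.$$
These estimates remain true after later steps, since a path from $o$ which enters a later piece has length at least $r_{j+1}$. We obtain a metric $g_0$ on $M$, whose geometry is bounded independently of the $r_j$. The product regions fit together into $T$. By induction, the lower bounds for $d$ are attained on $T$, so $d$ is the last coordinate there.

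A shell $\{r-1\leq d\leq r\}$ meets the cylinders over $\Sigma_j$ in volume at most $c_j=(e_j+1)\vol\Sigma_j$. If $r_j\leq r<r_{j+1}$, it meets only the cylinders over $\Sigma_j$ and $\Sigma_{j+1}$, and the piece $\hat Q_j$, the latter only if $r\leq r_j+D_j+1$. By (\ref{BG}),
$$V_{g_0}'(r)\leq C\big(c_j+c_{j+1}+\vol(\hat Q_j)\,1_{[r_j,r_j+D_j+1]}(r)\big),\qquad r_j\leq r<r_{j+1},$$
while $V_{g_0}'=\vol\Sigma_0$ on $[1,r_0)$. Put $E_j=C(c_j+c_{j+1}+\vol\hat Q_j)$. In case (i), choose $r_j$ so that $f\geq E_j$ on $[r_j,\infty)$. In case (ii), the $c_j$ are bounded, and we choose $r_j$ so that $f\geq E_j$ on $[r_j,r_j+D_j+1]$. In case (iii), the $E_j$ are bounded. In each case $V_{g_0}'\leq f$, provided $C_0$ is large enough.
\end{pf}

\subsection{A convolution equation}

Fix a smooth, concave, nondecreasing function $\Theta$ on $[0,\infty)$, equal to $e^{t-t^2}$ on $[0,\frac14]$ and constant on $[1,\infty)$. Then $\psi(t)=e^{-|t|}\Theta(|t|)$ is smooth and even on $\R$, and proportional to $e^{-|t|}$ for $|t|\geq1$. For a function $f$ and a measure $\mu$, write
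$$(f\star\mu)(r)=\int_{s>r}f(s-r)\,d\mu(s).$$
Functions are identified with absolutely continuous measures. In this subsection and the next, constants are absolute.

\begin{lem}
\label{deconv}
Let $F$ be $\frac1{14}$-slow on $[0,\infty)$. There is a measure $\nu$ on $(0,\infty)$ such that
$$F=2\,\psi\star\nu\ \text{ a.e.},\qquad\nu\geq\bar F/28,\qquad\nu((r,r+1])\leq CF(0)e^{r/4}.$$
\end{lem}

\begin{pf}
For $t\geq0$, put $\theta=\psi+\psi'=e^{-t}\Theta'$. We have $\theta(0)=1$ and $0\leq\theta\leq e^{-t}1_{[0,1]}$. Thus $\mathcal T=\theta\star{}$ is a positive operator, of norm less than $1$ for $\|\mu\|=\sup_re^{-r/4}|\mu|((r,r+1])$. The positive measure $\mu=F-F'$ satisfies $\|\mu\|\leq CF(0)$. Integrating by parts, and using $\Theta''\leq0$ everywhere and $\Theta''\leq-1$ on $[0,\frac14]$, we find
$$(1-\mathcal T)\mu=-F'+(-e^{-t}\Theta'')\star F\geq-F'+e^{-1/4}\int_r^{r+1/4}F\geq-F'+\frac{\bar F}7\geq\frac{\bar F}{14}.$$
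The second inequality uses $F'\leq F/14$, and the third uses $F'\leq\bar F/14$. Define
$$2\nu=(1+\mathcal T)^{-1}\mu=\sum_{j\geq0}\mathcal T^{2j}(1-\mathcal T)\mu.$$
It satisfies the two required estimates. The function $F_1=2\psi\star\nu$ solves $F_1-F_1'=2(1+\mathcal T)\nu=F-F'$. So $F_1-F$ is a multiple of $e^r$. Being $O(e^{r/4})$, it vanishes.
\end{pf}

\subsection{Folded strips}

\begin{prop}
\label{strip}
Let $F\geq10^5$ be $\frac1{14}$-slow on $[0,\infty)$. The strip $S=[-5,5]\times[0,\infty)$, with coordinates $(z,r)$, carries a complete metric with the following properties.
\begin{enumerate}
\item Its curvature is bounded and the area of unit balls is bounded below. It equals $dz^2+dr^2$ near $r=0$ and for $|z|\geq2$.
\item The distance $d_S$ to the base $\{r=0\}$ equals $r$ for $|z|\geq2$.
\item For an absolute constant $C_1$, the function $W(r)=\area\{d_S\leq r\}$ satisfies $W(5)\leq C_1F(0)$ and
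$$\Big|W(s)-W(r)-\int_r^sF\Big|\leq C_1\quad\text{for }5\leq r\leq s\leq r+1.$$
\end{enumerate}
\end{prop}

The proof occupies the rest of this subsection.

\subsubsection{The fold}

Take $\nu$ from Lemma \ref{deconv}, and extend it by $1000\,dr$ on $(-\infty,0]$, so that $\nu\geq1000\,dr$ on $\R$. There is a nondecreasing, $10^{-3}$-Lipschitz function $R_0:\R\to\R$ which pushes Lebesgue measure forward to $\nu$. Let $R$ be its convolution with the standard Gaussian. Then $R$ is a diffeomorphism of $\R$, with $0<R'\leq10^{-3}$, bounded higher derivatives, and $|R-R_0|\leq10^{-3}$. For any interval $I$, we have $\int_I|R_0(x+h)-R_0(x)|\,dx\leq|h|(\osc_IR_0+|h|)$. Therefore
\begin{equation}
\label{osc}
\int_I|R-R_0|\leq\osc_IR_0+1,\qquad\int_IR'^2\leq\osc_IR.
\end{equation}

\subsubsection{The metric}

Fix a smooth, odd, nondecreasing function $\chi$, equal to $1$ on $[1,\infty)$. Fix a smooth function $\chi_0$ with values in $[0,10]$, equal to $10$ on $[-1,1]$ and supported in $[-2,2]$. On the $(x,t)$-plane, put $\rho=R(x)-|t|$ and consider the metric
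$$\big(1+\chi_0(t)R'^2\big)\Big((dt-\chi(t)R'dx)^2+\psi(t)^2dx^2\Big).$$
Its area form is $(1+\chi_0R'^2)\psi\,dx\,dt$. Since $\psi\geq1/e$ on $[-1,1]$, we have for $t\neq0$
$$|d\rho|^2=\frac{1+(1-|\chi|)^2R'^2/\psi^2}{1+\chi_0R'^2}\leq1.$$

On each of the two sheets $\pm t\geq2$, use the coordinates $\rho$ and
$$y=\Theta(1)\,e^\rho\int_x^\infty e^{-R}.$$
The integral converges by the bound on $\nu$. The sheet becomes a domain $\{0<y\leq Y(\rho)\}$ of the hyperbolic plane, with metric $d\rho^2+(dy-y\,d\rho)^2$. For $2\leq|t|\leq4$, we have $y\geq1000e^{-5}>6$. Enlarge each sheet to $\{-3\leq y\leq Y(\rho)\}$, and replace its metric by
$$d\rho^2+(dy-\zeta(y)\,d\rho)^2,$$
where $\zeta\geq0$ is a fixed smooth function, equal to $0$ for $y\leq1$ and to $y$ for $y\geq2$. The area form remains $dy\,d\rho$, and $|d\rho|=1$ there. Call the resulting surface $\hat S$.

On $|t|\leq4$, and on $y\leq4$, the metric and its inverse have bounded derivatives in the coordinates $(x,t)$ and $(y,\rho)$ respectively. On $\{|t|>2,\ y>2\}$ it is hyperbolic. Every ball of a fixed small radius lies in one of these regions. This gives the bounds in (1).

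The function $\tilde\rho=R(x)-t\chi(t)$, extended by $\rho$ on the sheets, is a smooth proper submersion of $\hat S$ whose fibers are arcs, and $\tilde\rho\geq\rho$. Keep the part $S^+=\{\tilde\rho\geq1\}$. Parametrize $J=\{\tilde\rho=1\}$ by $z\in[-5,5]$, with $|z|=2-y$ where $y\leq0$. Attach a collar $J\times[0,1]$ along $J\times\{1\}$, with a metric $dr^2+j(z,r)^2dz^2$. Near $r=1$, this is to be the metric of $\hat S$ in Fermi coordinates along $J$. We require $j=1$ near $r=0$ and for $|z|\geq2$. As the collar is compact, its curvature is irrelevant, and we can make its area at most $11$.

The union of $S^+$ and the collar is diffeomorphic to $S$, by a map which is the identity near $r=0$ and is given by $(|z|,r)=(2-y,\rho)$ where $y\leq0$. It is complete, since $\rho$ is proper and $1$-Lipschitz on $S^+$.

\subsubsection{Distances}

On $S^+$, we have $d_S=1+d(J,\cdot)$. Since $\rho\leq1$ on $J$, it follows that $d_S\geq\rho$. We now give upper bounds.

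On the sheets, the integral curves of $-(\partial_\rho+\zeta(y)\partial_y)$ have unit speed. They stay in the sheet and reach $J$. Hence $d_S=\rho$ there, which proves (2).

If $|t|<2$ and $R(x)\geq3$, move along $x=\mathrm{const}$ to the nearest sheet. The speed is at most $1+5R'^2$, so $d_S\leq\rho+10R'(x)^2$.

At the remaining points of $S^+$, we have $|t|<2$ and $R(x)<3$. The same line reaches $J$, and $d_S<4$.

\subsubsection{Areas}

Let $5\leq r\leq s\leq r+1$. By the above, $\{d_S\leq r\}$ is the union of the collar and of $S^+\cap\{\rho\leq r\}$, minus a subset of $\{|t|\leq2,\ r-10R'^2<\rho\leq r\}$. By (\ref{osc}), this subset has area at most $C\int_{r-1\leq R\leq r+2}R'^2\leq C$. For the same reason, the factor $1+\chi_0R'^2$ changes the area of $\{r<\rho\leq s\}$ by at most $C$. The margins $y\leq0$ contribute at most $6$. Thus
$$W(s)-W(r)=\int_\R\Xi(R(x))\,dx+O(1),\qquad\Xi(\sigma)=2\int_r^s\psi(\sigma-\tau)1_{\sigma>\tau}\,d\tau.$$
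The function $\Xi$ is Lipschitz, vanishes for $\sigma\leq r$, and satisfies $|\Xi'(\sigma)|\leq Ce^{r-\sigma}$. Apply (\ref{osc}) on each interval $\{r+n\leq R_0\leq r+n+1\}$, $n\geq-1$. Replacing $R$ by $R_0$ changes the integral by at most $C\sum e^{-n}$. Finally,
$$\int\Xi(R_0(x))\,dx=\int\Xi\,d\nu=\int_r^s2\,\psi\star\nu=\int_r^sF.$$

The same computation bounds the area of $\{1<\rho\leq5\}$ by $CF(0)$. Up to a null set, $S^+\cap\{\rho\leq1\}$ lies in $\{|t|\leq1,\ 1\leq R\leq2\}$, whose area is at most $C\nu((0,3])\leq CF(0)$. So $W(5)\leq CF(0)$. This completes the proof of Proposition \ref{strip}.

\subsection{End of the proof of Theorem \ref{real}}

Let $V$ be admissible and compatible with $M$.

\subsubsection{Rescaling}

Extend $A=V'$ to $[0,1)$ by $A(r)=A(1)e^{L'(r-1)}$, with $L'$ so large that $\int_0^1A\leq V(1)/2$. After increasing $L$, the function $A$ is $L$-slow on $[0,\infty)$. For a large integer $\lambda$, put
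$$A_\lambda(r)=\lambda^{m-1}A(r/\lambda)\quad(r\geq0),\qquad V_\lambda(r)=\lambda^mV(r/\lambda)\quad(r\geq\lambda).$$
Then $A_\lambda'\leq(L/\lambda)A_\lambda$, and consequently
$$A_\lambda'(r)\leq L\lambda^{-2}\int_r^{r+\lambda}A_\lambda\leq Le^L\lambda^{-1}\bar A_\lambda(r).$$
Fix $\eta=1/100$. For large $\lambda$, $A_\lambda$ is $\eta$-slow. Since $m\geq2$, $\inf A_\lambda$ tends to $+\infty$ with $\lambda$.

Put $f(r)=(\eta A_\lambda(r+3)/2)^{1/2}$. By (\ref{BG}), each case of Definition \ref{compatible} implies the corresponding case of Proposition \ref{thin}. For large $\lambda$, we thus obtain $g_0$ and $T$, with $A_0:=V_{g_0}'\leq f\leq A_\lambda/4$ on $[1,\infty)$.

\subsubsection{Smoothing the growth of $g_0$}

The function $A_\lambda-A_0$ need not be slow, because $A_0$ may drop abruptly. So we replace $A_0$ by
$$\tilde A_0(r)=\inf_{s\geq r}\Big(A_0(s)+\eta\int_r^s\bar A_\lambda\Big).$$
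Clearly $0\leq\tilde A_0\leq A_0$ and $\tilde A_0'\geq-\eta\bar A_\lambda$. We claim that
\begin{equation}
\label{smooth}
\int_n^{n+1}(A_0-\tilde A_0)\leq C(M)\quad\text{for all }n\geq1.
\end{equation}
Let $U=\sup_{[n,n+2]}f\geq1$. By the choice of $f$, $\eta\bar A_\lambda\geq U^2$ on $[n,n+2]$. Hence, for $r\in[n,n+1]$, values $s>r+1/U$ can be ignored in the infimum, and $A_0(r)-\tilde A_0(r)$ is at most the total variation of $A_0$ on $[r,r+1/U]$. Since $0\leq A_0\leq U$ and $A_0'\leq C(M)A_0$, the total variation of $A_0$ on $[n,n+2]$ is at most $C(M)U$. Integrating in $r$ gives (\ref{smooth}).

\subsubsection{Inserting the strip}

Let $\omega=\vol S^{m-2}$, with $\omega=2$ if $m=2$. Let $C_2=C_2(M)$ be a constant to be fixed shortly. Define $F$ on $[0,\infty)$ by
$$\omega F(r-1)=A_\lambda(r)-\tilde A_0(r)-C_2.$$
For large $\lambda$, the right-hand side lies between $A_\lambda/2$ and $A_\lambda$. Its derivative is at most $3\eta\min\{A_\lambda,\bar A_\lambda\}$, because $\bar A_\lambda\leq2A_\lambda$. So $F\geq10^5$, and $F$ is $6\eta$-slow, with $6\eta<1/14$. Replace the metric of $T$ by that of $S^{m-2}\times S$, where $S$ is given by Proposition \ref{strip}. Nothing changes near $\partial T$, and we obtain a metric $g_1$ of bounded geometry on $M$.

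The $g_1$-distance to $o$ equals the $g_0$-distance outside $T$, and $1+d_S$ on $T$. Indeed, this function is $1$-Lipschitz for $g_1$, so it is a lower bound. Conversely, a minimizing $g_0$-geodesic from $o$ which meets the interior of $T$ is tangent to $\nabla d=\partial_r$ there, and never leaves it. So minimizing $g_0$-geodesics to all other points, including those of the base of $T$, keep their length. This gives the upper bound. Therefore
$$V_{g_1}(r)=V_{g_0}(r)-10\omega(r-1)+\omega W(r-1),\qquad r\geq1.$$
By Proposition \ref{strip} and (\ref{smooth}), there is a constant depending only on $M$, and not on the value of $C_2$, which we now take as $C_2$, such that
\begin{equation}
\label{incr}
\Big|V_{g_1}(s)-V_{g_1}(r)-\int_r^s(A_\lambda-C_2)\Big|\leq C_2\quad\text{for }6\leq r\leq s\leq r+1.
\end{equation}
Moreover $V_{g_1}(6)=O(\lambda^{m-1})$ as $\lambda\to\infty$. Summing (\ref{incr}), we get for large $\lambda$
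$$V_{g_1}(\lambda)\leq O(\lambda^{m-1})+\tfrac12\lambda^mV(1)<V_\lambda(\lambda).$$

\subsubsection{Correcting the volumes}

Put $\delta_{\lambda-1}=V_\lambda(\lambda)-V_{g_1}(\lambda)>0$. For integers $n\geq\lambda$, put
$$\delta_n=\big(V_\lambda(n+1)-V_\lambda(n)\big)-\big(V_{g_1}(n+1)-V_{g_1}(n)\big).$$
By (\ref{incr}), $0\leq\delta_n\leq2C_2$. Fix a smooth function $b\geq0$, compactly supported in $(3,4)\times(0,1)$, with $\omega\int b=1$. In the margin $z\geq2$, where $g_1$ is a product and $r$ now denotes the distance to $o$, replace $dz^2$ by
$$\Big(1+\sum_{n\geq\lambda-1}\delta_n\,b(z,r-n)\Big)^2dz^2.$$
The new metric $g_2$ has bounded geometry, since the $\delta_n$ are bounded. It dominates $g_1$, and minimizing $g_1$-geodesics from $o$ keep their length, being vertical in the margin. So the distance to $o$ is unchanged, and the shell $\{n\leq d\leq n+1\}$ gains exactly the volume $\delta_n$.

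Thus $V_{g_2}(n)=V_\lambda(n)$ for all integers $n\geq\lambda$. By (\ref{incr}), $|V_{g_2}-V_\lambda|\leq3C_2$ on $[\lambda,\infty)$. The metric $g=\lambda^{-2}g_2$ satisfies $V_g=V$ at positive integers, and $|V_g-V|\leq3C_2\lambda^{-m}$ on $[1,\infty)$. This is at most $\epsilon$ for large $\lambda$. The last assertion of Theorem \ref{real} follows from the first and from Proposition \ref{necessary}.

\subsection{Proof of Theorem \ref{integer}}

Necessity was proved in Section 2. Conversely, let $v$ be a bgd-function with constant $L$, compatible with $M$. Put $a_n=v(n+1)-v(n)$, and note that $v(1)=a_0>0$. Choose a smooth positive function $p$ on $[0,1]$, with integral $1$, constant on $[\frac12,1]$, and such that $p(0)\leq p(1)/L$. Define $V$ by $V(1)=v(1)$ and $V'(r)=a_np(r-n)$ on $[n,n+1)$. Then $V=v$ at positive integers, and (\ref{a1}) holds.

Since $a_{n+1}\leq La_n$, the jumps of $V'$ are downward. So $V''\leq a_n\max|p'|$ on $[n,n+\frac12]$, and $V''\leq0$ elsewhere. On $[n,n+\frac12]$, both $V'(r)$ and $V(r+1)-V(r)$ are at least $\frac12a_n\min p$. Hence $V$ is admissible, and Theorem \ref{real} applies.

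\subsection{Proof of Corollary \ref{types}}

A bgd-function grows at least linearly and at most exponentially. These properties, as well as $v(n)/n\to\infty$, depend only on the growth type. Together with Proposition \ref{topology}, this proves necessity in both statements.

Conversely, let $v$ grow at least linearly and at most exponentially. If $v(n)/n\to\infty$, let $u$ be the greatest convex minorant of $v$, as in \cite{GP}; its increments tend to $+\infty$. Otherwise, let $u(n)=2^{\lfloor\log_2(n+1)\rfloor}$; its increments are unbounded. The function $v_1(n)=v(n)+u(n)+n$ has the growth type of $v$, and $v_1(n)\leq C^{n+1}$ for some $C\geq2$. With $L=2C^2$, put
$$w(n)=\sum_{k\geq0}L^{-k}\big(v_1(n+k)-v_1(k)\big).$$
The increments of $w$ dominate those of $v_1$, and each is at most $L$ times the previous one. So $w$ is a bgd-function. Splitting the sum at $k=n$ gives $v_1(n)-v_1(0)\leq w(n)\leq2v_1(2n)+C$, so $w$ has the growth type of $v$. If $v(n)/n\to\infty$, or if $M$ has finite topological type, then $w$ is compatible with $M$, and Theorem \ref{integer} applies.

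\begin{thebibliography}{99}

\bibitem{Ba} M. Badura, {\em Prescribing growth type of complete Riemannian manifolds of bounded geometry}, Ann. Polon. Math. {\bf 75} (2000), 167--175.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, {\em Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. {\bf 17} (1982), 15--53.

\bibitem{DM1} A. Das and S. Maity, {\em Volume growth on manifolds with more than one end}, arXiv:2309.06868.

\bibitem{DM2} A. Das and S. Maity, {\em Volume growth functions of complete Riemannian manifolds with positive scalar curvature}, arXiv:2410.04121.

\bibitem{FG} L. Funar and R. Grimaldi, {\em La topologie \`a l'infini des vari\'et\'es \`a g\'eom\'etrie born\'ee et croissance lin\'eaire}, J. Math. Pures Appl. {\bf 76} (1997), 851--858.

\bibitem{GP0} R. Grimaldi and P. Pansu, {\em Sur la r\'egularit\'e de la fonction croissance d'une vari\'et\'e riemannienne}, Geom. Dedicata {\bf 50} (1994), 301--307.

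\bibitem{GP} R. Grimaldi and P. Pansu, {\em Bounded geometry, growth and topology}, J. Math. Pures Appl. {\bf 95} (2011), 85--98; arXiv:1008.4887.

\bibitem{Ham} R. Hamilton, {\em A compactness property for solutions of the Ricci flow}, Amer. J. Math. {\bf 117} (1995), 545--572.

\bibitem{Har} P. Hartman, {\em Geodesic parallel coordinates in the large}, Amer. J. Math. {\bf 86} (1964), 705--727.

\bibitem{Mi} J. Milnor, {\em Morse theory}, Ann. of Math. Studies {\bf 51}, Princeton University Press, 1963.

\bibitem{Sc} P. Schweitzer, {\em Riemannian manifolds not quasi-isometric to leaves in codimension one foliations}, arXiv:0911.4665.

\bibitem{Sh} W.-X. Shi, {\em Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. {\bf 30} (1989), 223--301.

\end{thebibliography}

\end{document}
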